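# A direct proof that condensed fiber products with pointed categories are zestings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Delaney, Galindo, Plavnik, Rowell and Zhang proved that the condensed fiber product of a $G$-crossed braided fusion category $\mathcal C$ with a pointed extension $\mathcal P$ is a zesting of $\mathcal C$. Their proof uses the homotopy-theoretic classification of extensions. We replace the classification by one explicit functor, $X\mapsto X\boxtimes p_g$, where $X$ has degree $g$ and $p_g\in\mathcal P_g$ is invertible. One short calculation treats the crossed and braided cases together. It also identifies the zesting datum and yields a converse.

## 1. The theorem

We work over $\mathbb C$, and all gradings are faithful. Fix a finite group $G$, a finite abelian group $B$, and $z\in B$ with $z^2=1$. Let $\mathcal E=\mathcal B_z$ be the pointed symmetric fusion category with simple objects $\varphi\in\widehat B$ and quadratic form $\varphi\mapsto\varphi(z)$. Following [1], we consider two classes.

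* $\mathcal T(G,\mathcal E)$ consists of the $G$-crossed braided fusion categories $\mathcal C$ with an embedding of $\mathcal E$ as a transparent braided subcategory of $\mathcal C_e$.
* $\mathcal T^{nd}(B,\mathcal E)$ consists of the non-degenerate braided fusion categories containing $\mathcal E$. Here $G=B$ acts trivially, and an object has degree $g$ if its double braiding with each $\varphi$ is $\varphi(g)$. We call this the *braided case*.

The *condensed fiber product* $\mathcal C\odot\mathcal D$ is the de-equivariantization of $\bigoplus_g\mathcal C_g\boxtimes\mathcal D_g$ by $\nabla=\langle\varphi\boxtimes\varphi^{-1}\rangle\simeq\operatorname{Rep}B$.

**Theorem 1** ([1, Theorem 4.4]). *Let $\mathcal P$ be pointed, with $\mathcal P_e=\mathcal E$.*

1. *If $\mathcal C,\mathcal P\in\mathcal T(G,\mathcal E)$, then $\mathcal C\odot\mathcal P$ is equivalent, as a $G$-crossed braided category, to a zesting of $\mathcal C$.*
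2. *If $\mathcal C,\mathcal P\in\mathcal T^{nd}(B,\mathcal E)$, then $\mathcal C\odot\mathcal P$ is braided equivalent to a braided $B$-zesting of $\mathcal C$.*

### Previous work

The only earlier proof I know is the one in [1]. It shows that $\mathcal C$ and $\mathcal C\odot\mathcal P$ determine the same homomorphism $G\to\operatorname{Pic}(\mathcal C_e)$. It then applies [3, Theorem 3.12], which says that two such extensions differ by a zesting. That result rests on the classification of crossed extensions by maps into the Picard 2-categorical group [4, 5]. Part (2) also needs [3, Theorem 3.16], on trivializations of the zested action. The argument is short on the page because these results do the work, and it exhibits neither the equivalence nor the datum.

Several related ideas are known. Twisting the associator by a fiber product with $\mathrm{Vec}_G^\omega$ appears in [6]; see also [7]. Davydov and Nikshych relate zesting to extensions with an invertible object in every degree [5, §8.7]. Reading a cocycle off chosen representatives is Schreier's method, which [1, Remark 4.3] applies to $\mathcal P$ itself.

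### What is new

We condense all of $\mathcal C\boxtimes\mathcal P$ before restricting to the diagonal. The resulting category contains $\mathcal C$, and also invertible objects $p_g$ that commute with $\mathcal C$. The theorem then comes down to
$$(Xp_g)(Yp_h)=XYp_gp_h\cong(XY\lambda_{g,h})\,p_{gh}.$$
This gives three things.

* **A direct proof of Theorem 1** (Section 3). The only outside inputs are strictification and the construction of de-equivariantization. No Picard groups, obstruction theory or classification results are used.
* **A sharper statement** (Proposition 4). The datum is explicit and independent of $\mathcal C$, and every $\mathcal E$-valued datum occurs (with $j=\mathrm{id}$ in the braided case). In [1, Examples 4.5 and 4.6] the datum is identified in two examples.
* **A direct proof of the other main result of [1]**, that both classes are closed under $\odot$ (Proposition 5).

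No result of [1] is assumed.

## 2. The definitions

### 2.1. Conventions

We take crossed braided categories to be strict, with strict action [8], and suppress the tensor structure of the embeddings of $\mathcal E$. **Juxtaposition means tensor product**, for morphisms as well as objects. Composition is always written $\circ$, and an object also denotes its identity morphism. We often use that tensoring with a nonzero object is faithful, so that such an object can be cancelled from an equation.

Unless stated otherwise, $X,Y,Z$ have degrees $g,h,k$. The crossed braiding $c_{X,Z}:XZ\to ZX^k$ satisfies
$$c_{XY,Z}=(c_{X,Z}Y^k)\circ(Xc_{Y,Z}),\qquad c_{X,YZ}=(Yc_{X^h,Z})\circ(c_{X,Y}Z).\tag{1}$$
For $W$ of degree $e$, the maps $c_{-,W}$ form a half-braiding. As in [1, Definition 3.1], an equivalence of crossed braided extensions is a graded tensor equivalence that preserves these half-braidings. This agrees with the definition that mentions the action [5, §8.2].

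### 2.2. Zesting

Let $\mathcal C\in\mathcal T(G,\mathcal E)$. Take invertible objects $\lambda_{g,h}\in\mathcal E$ and isomorphisms
$$\nu_{g,h,k}:\lambda_{g,h}\lambda_{gh,k}\to\lambda_{h,k}\lambda_{g,hk}.$$
In the braided case, also take isomorphisms $t_{g,h}:\lambda_{g,h}\to\lambda_{h,g}$. All of these are normalized to be trivial when an index is $e$. The zested product, associator and braiding of [2] are
$$X*Y=XY\lambda_{g,h},\qquad a_{X,Y,Z}=(XYZ\nu_{g,h,k})\circ(XYc_{Z,\lambda_{g,h}}^{-1}\lambda_{gh,k}),\qquad b_{X,Y}=c_{X,Y}\,t_{g,h}.\tag{2}$$
With identity factors omitted, the zesting conditions are
$$\nu_{h,k,l}\circ\nu_{g,hk,l}\circ\nu_{g,h,k}=\nu_{g,h,kl}\circ c_{\lambda_{g,h},\lambda_{k,l}}\circ\nu_{gh,k,l},\tag{Z1}$$
$$\nu_{h,k,g}\circ t_{g,hk}\circ\nu_{g,h,k}=t_{g,k}\circ\nu_{h,g,k}\circ t_{g,h},\tag{Z2}$$
$$\lambda_{g,h}(k)\cdot\nu_{k,g,h}^{-1}\circ t_{gh,k}\circ\nu_{g,h,k}^{-1}=t_{g,k}\circ\nu_{g,k,h}^{-1}\circ t_{h,k}.\tag{Z3}$$
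The scalar in (Z3) is the value at $k$ of the character $\lambda_{g,h}\in\widehat B$. These are the conditions of [2] with $j=\mathrm{id}$; see also [9, §2.2]. The remaining condition (BZ1) of [2] says that $\lambda_{g,h}$ centralizes $\mathcal C_e$, which is automatic here.

The following lemma is the computation from which the conditions were derived in [2, 3].

**Lemma 2.** *(Z1) is equivalent to the pentagon for $a$. In the braided case, (Z2) and (Z3) are equivalent to the hexagons for $b$.*

*Proof.* At each vertex of these diagrams, move all the $\lambda$'s to the right, keeping their order and using the crossing that occurs in $a$. By (1) and naturality, each associator becomes an identity tensored with one $\nu$. Each braiding becomes a braiding of $\mathcal C$ tensored with one $t$. There are exactly two extra factors:

* $a_{X,Y,Z*V}$, for $V$ of degree $l$, also crosses $\lambda_{g,h}$ with $\lambda_{k,l}$;
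* $b_{X*Y,Z}$ also contains the double braiding of $Z$ with $\lambda_{g,h}$, which is $\lambda_{g,h}(k)$.

In each diagram the factors acting on $X,Y,Z,V$ agree on the two sides, by (1). Cancelling them leaves (Z1), (Z2) and (Z3). ∎

Crossed zesting [3, §3] is written with the other crossing. It uses isomorphisms $\tilde\nu_{g,h,k}:\lambda_{g,h}^k\lambda_{gh,k}\to\lambda_{h,k}\lambda_{g,hk}$ and the associator
$$\tilde a_{X,Y,Z}=(XYZ\tilde\nu_{g,h,k})\circ(XYc_{\lambda_{g,h},Z}\lambda_{gh,k}).$$
The half-braidings $c_{-,W}$ are unchanged. The only condition is
$$\tilde\nu_{h,k,l}\circ\tilde\nu_{g,hk,l}\circ(\tilde\nu_{g,h,k})^l=\tilde\nu_{g,h,kl}\circ c_{\lambda^{kl}_{g,h},\lambda_{k,l}}\circ\tilde\nu_{gh,k,l},$$
which is the pentagon for $\tilde a$, by the same proof. The next lemma converts one convention into the other.

**Lemma 3.** *Let $\mathcal C$ be a $G$-crossed braided fusion category, let $E$ be transparent in $\mathcal C_e$, and let $k\in G$. There is an isomorphism $\theta:E\to E^k$ with $c_{E,Z}=(Z\theta)\circ c_{Z,E}^{-1}$ for all $Z\in\mathcal C_k$.*

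*Proof.* Put $d_Z=c_{E,Z}\circ c_{Z,E}$. By (1) and transparency, $d_{WZ}=Wd_Z$ for $W\in\mathcal C_e$. Fix $0\ne V\in\mathcal C_k$ and maps $i:\mathbf 1\to V^*V$ and $r:V^*V\to\mathbf 1$ with $r\circ i=\mathrm{id}$. Since $ZV^*\in\mathcal C_e$, naturality gives
$$d_Z=(ZrE^k)\circ d_{ZV^*V}\circ(ZiE)=Z\theta,\qquad\text{where }\theta=(rE^k)\circ(V^*d_V)\circ(iE).$$
The map $\theta$ is invertible because $V\theta=d_V$ is. ∎

Take $E=\lambda_{g,h}$. The substitution $\nu_{g,h,k}=\tilde\nu_{g,h,k}\circ(\theta\lambda_{gh,k})$ preserves the normalization and makes $a=\tilde a$. So **an $\mathcal E$-valued crossed zesting is also given by $*$ and $a$ in (2), subject to (Z1)**.

### 2.3. Condensation

Let $\mathcal C,\mathcal D\in\mathcal T(G,\mathcal E)$, and let $T:\mathcal E\boxtimes\mathcal E\to\mathcal E$ be the tensor product, a braided functor. The regular algebra of $\nabla$ is
$$A=\bigoplus_\varphi\varphi\boxtimes\varphi^{-1},$$
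the image of $\mathbf 1$ under the right adjoint of $T$ (compare [10, §2.5]).

Let $\mathcal K$ be the de-equivariantization of all of $\mathcal C\boxtimes\mathcal D$. This is the fusion category of $A$-modules, formed using the half-braiding $c_{-,A}$ [11, §2.6]. It is $G\times G$-graded, and its diagonal part is $\mathcal C\odot\mathcal D$.

We use the usual description by free modules [12]. Thus $\mathcal K$ is the idempotent completion of the category with the same objects as $\mathcal C\boxtimes\mathcal D$ and with
$$\operatorname{Hom}_{\mathcal K}(U,V)=\operatorname{Hom}(U,AV).\tag{3}$$
It contains $\mathcal C\boxtimes\mathcal D$ as a strict monoidal subcategory, generally not full. If $f_0:U\to AV$ represents $f$, then $f_0Z$ represents $fZ$, and $(c_{Z,A}V)\circ(Zf_0)$ represents $Zf$. By (1),
$$c_{Z,AV}=(Ac_{Z,V})\circ(c_{Z,A}V).$$
Hence **$c_{Z,-}$ remains natural with respect to all morphisms (3)**.

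The crossed braiding of $\mathcal C\odot\mathcal D$ is the one inherited from $\mathcal C\boxtimes\mathcal D$. Proposition 5 checks, independently of Section 3, that it is well defined.

For $U,V\in\mathcal E\boxtimes\mathcal E$, adjunction identifies (3) with $\operatorname{Hom}_{\mathcal E}(TU,TV)$. The identification is $f_0\mapsto(\epsilon\,TV)\circ T(f_0)$, where $\epsilon:TA\to\mathbf 1$ is the counit. It respects composition and tensor products, because $\epsilon$ is an algebra map and $T$ is braided. So $\mathrm{id}_E$ gives an isomorphism in $\mathcal K$,
$$u_E:\mathbf 1\boxtimes E\to E\boxtimes\mathbf 1,$$
which is natural and monoidal in $E\in\mathcal E$.

## 3. Proof of Theorem 1

Take $\mathcal D=\mathcal P$ and work in $\mathcal K$. Choose invertible objects $p_g\in\mathcal P_g$ with $p_e=\mathbf 1$. Write $X$ for $X\boxtimes\mathbf 1$ and $p_g$ for $\mathbf 1\boxtimes p_g$. Under tensor product, objects and morphisms of $\mathcal C$ commute strictly with those of $\mathcal P$.

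**Step 1: the equivalence.** The functor $\mathcal C\to\mathcal K$ is fully faithful, since
$$\operatorname{Hom}_{\mathcal K}(X,Y)=\bigoplus_\varphi\operatorname{Hom}_{\mathcal C}(X,\varphi Y)\otimes\operatorname{Hom}_{\mathcal P}(\mathbf 1,\varphi^{-1})=\operatorname{Hom}_{\mathcal C}(X,Y).$$
Its essential image is therefore closed under sums and summands. By means of $u_E$, it contains every $X\boxtimes E$ with $E\in\mathcal E=\mathcal P_e$. Thus $\mathcal C_g\simeq\mathcal K_{(g,e)}$. Tensoring with the invertible object $p_g$ gives $\mathcal K_{(g,e)}\simeq\mathcal K_{(g,g)}$. Hence
$$F:\mathcal C\to\mathcal C\odot\mathcal P,\qquad F(X)=Xp_g\quad(X\in\mathcal C_g),$$
is a graded equivalence.

**Step 2: the product.** The object $p_gp_hp_{gh}^*$ is invertible and lies in $\mathcal P_e=\mathcal E$. So we can choose invertible objects $\lambda_{g,h}\in\mathcal E$ and isomorphisms $m_{g,h}:p_gp_h\to\lambda_{g,h}p_{gh}$ in $\mathcal P$, trivial when an index is $e$. Use $u$ to move $\lambda_{g,h}$ into the factor $\mathcal C$:
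$$\mu_{g,h}=(u_{\lambda_{g,h}}p_{gh})\circ m_{g,h}:\ p_gp_h\to\lambda_{g,h}p_{gh}.$$
For the rest of the proof, $\lambda_{g,h}$ means $\lambda_{g,h}\boxtimes\mathbf 1$. We obtain natural isomorphisms
$$J_{X,Y}=XY\mu_{g,h}:\ F(X)F(Y)\to F(X*Y).$$

For $Z\in\mathcal C$, the crossing $c_{Z,\mathbf 1\boxtimes E}$ is the identity. Naturality of $c_{Z,-}$ therefore gives $u_EZ=c_{Z,E}\circ(Zu_E)$. Since $m_{g,h}$ commutes with $Z$, it follows that
$$\mu_{g,h}Z=(c_{Z,\lambda_{g,h}}p_{gh})\circ(Z\mu_{g,h}).\tag{4}$$

**Step 3: the associator.** There are two ways to multiply out $p_gp_hp_k$:
$$L=(\lambda_{g,h}\mu_{gh,k})\circ(\mu_{g,h}p_k),\qquad R=(\lambda_{h,k}\mu_{g,hk})\circ(p_g\mu_{h,k}).$$
As $\mathcal C\to\mathcal K$ is fully faithful and $p_{ghk}$ is invertible, there is a unique isomorphism $\nu_{g,h,k}$ with
$$(\nu_{g,h,k}\,p_{ghk})\circ L=R.\tag{5}$$
If an index is $e$, then $L=R$, so $\nu$ is normalized. Using (4) for the first line, we have
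$$\begin{aligned}
J_{X*Y,Z}\circ(J_{X,Y}F(Z))&=(XYc_{Z,\lambda_{g,h}}\lambda_{gh,k}\,p_{ghk})\circ(XYZL),\\
J_{X,Y*Z}\circ(F(X)J_{Y,Z})&=XYZR.
\end{aligned}$$
By (2) and (5), composing the first line with $F(a_{X,Y,Z})$ gives the second. So $a$ is exactly the associator transported from $\mathcal C\odot\mathcal P$ along $(F,J)$. It therefore satisfies the pentagon. By Lemma 2, $(\lambda,\nu)$ is a zesting datum, and $(F,J)$ is a tensor equivalence $\mathcal C^{(\lambda,\nu)}\to\mathcal C\odot\mathcal P$.

**Step 4: the braidings.** For $W\in\mathcal C_e$ we have $F(W)=W$, and both $J_{X,W}$ and $J_{W,X}$ are identities. Moreover,
$$c_{F(X),F(W)}=c_{X,W}\,p_g=F(c_{X,W}).$$
So $F$ preserves the half-braidings. This proves part (1).

In the braided case, define $t_{g,h}$ by
$$(t_{g,h}\,p_{gh})\circ\mu_{g,h}=\mu_{h,g}\circ c_{p_g,p_h}.\tag{6}$$
It is trivial when an index is $e$. Since $c_{F(X),F(Y)}=c_{X,Y}\,c_{p_g,p_h}$, we get
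$$J_{Y,X}\circ c_{F(X),F(Y)}=c_{X,Y}\,(\mu_{h,g}\circ c_{p_g,p_h})=F(b_{X,Y})\circ J_{X,Y}.$$
So $b$ is the transported braiding and satisfies the hexagons. By Lemma 2, $(\lambda,\nu,t)$ is a braided zesting datum, and $F$ is a braided equivalence. This proves part (2). ∎

## 4. Complements

### 4.1. The datum and the converse

**Proposition 4.** *The datum constructed above does not depend on $\mathcal C$. It is determined by the following equations in $\mathcal P$, the second applying in the braided case:*
$$\begin{aligned}
(\nu_{g,h,k}p_{ghk})\circ(\lambda_{g,h}m_{gh,k})\circ(m_{g,h}p_k)&=(\lambda_{h,k}m_{g,hk})\circ(c_{p_g,\lambda_{h,k}}p_{hk})\circ(p_gm_{h,k}),\\
(t_{g,h}p_{gh})\circ m_{g,h}&=m_{h,g}\circ c_{p_g,p_h}.
\end{aligned}\tag{7}$$
*Conversely, every $\mathcal E$-valued zesting of $\mathcal C$, with $j=\mathrm{id}$ in the braided case, is equivalent to $\mathcal C\odot\mathcal P$ for some $\mathcal P$ as in Theorem 1.*

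*Proof.* Naturality of $c_{p_g,-}$ gives $p_gu_E=(u_Ep_g)\circ c_{p_g,\mathbf 1\boxtimes E}$. Substitute the definition of $\mu$ into (5) and (6), and use this identity in $R$. Since $u$ is monoidal and natural, it cancels from both sides, leaving (7).

For the converse, let $\mathcal U=\mathcal E\boxtimes\mathrm{Vec}_G$, with simple objects $\varphi\delta_g$. In the crossed case, give it the conjugation action and the crossed braiding $c_{\varphi\delta_g,\psi\delta_h}=c_{\varphi,\psi}\,\delta_{gh}$. In the braided case, multiply this braiding by the bicharacter $\varphi(h)$.

Conditions (Z1)–(Z3) involve only $\mathcal E$ and the group. So the given datum also zests $\mathcal U$; call the result $\mathcal P$. It is pointed, and $\mathcal P_e=\mathcal E$. In the braided case, $\varphi$ has double braiding $\varphi(h)$ with $\mathcal P_h$. A transparent simple object must therefore have degree $e$, and must then be the trivial character. Hence $\mathcal P\in\mathcal T^{nd}(B,\mathcal E)$.

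Choose $p_g=\delta_g$ and $m_{g,h}=\mathrm{id}$, and read (7) with the associators of $\mathcal P$ inserted. The associator of $p_g,p_h,p_k$ is $\nu_{g,h,k}\delta_{ghk}$. Every other associator that occurs has first or second argument of degree $e$, so it is the identity. Also $c_{p_g,\lambda_{h,k}}=\mathrm{id}$ and, in the braided case, $c_{p_g,p_h}=t_{g,h}\delta_{gh}$. Thus (7) returns the given datum. ∎

### 4.2. Closure

**Proposition 5** ([1, Theorem 3.13]). *Both $\mathcal T(G,\mathcal E)$ and $\mathcal T^{nd}(B,\mathcal E)$ are closed under $\odot$.*

*Proof.* The category $\mathcal M=\bigoplus_g\mathcal C_g\boxtimes\mathcal D_g$ is $G$-crossed braided under the diagonal action, and $A$ is transparent in $\mathcal M_e$. By §2.3, its crossed braiding is natural in the second variable for the new morphisms (3). We must extend the action to these morphisms and check naturality in the first variable.

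Let $\theta:A\to A^k$ be given by Lemma 3. If $f_0:U\to AV$ represents $f$, let $f^k$ be represented by $(\theta^{-1}V^k)\circ f_0^k$. For $Z\in\mathcal M_k$, Lemma 3 and (1) show that $(Zf^k)\circ c_{U,Z}$ is represented by
$$(c_{A,Z}^{-1}V^k)\circ c_{AV,Z}\circ(f_0Z)=(Ac_{V,Z})\circ(f_0Z).$$
This is the required naturality:
$$(Zf^k)\circ c_{U,Z}=c_{V,Z}\circ(fZ).\tag{8}$$

For any $Z\neq0$, equation (8) determines $f^k$. Hence $f\mapsto f^k$ extends the given action and preserves composition. The two identities (1), combined with this uniqueness, give $(ff')^k=f^kf'^k$ and $(f^k)^l=f^{kl}$. The remaining axioms are equations that already hold in $\mathcal M$. Everything extends to the idempotent completion $\mathcal C\odot\mathcal D$.

The functor $E\mapsto E\boxtimes\mathbf 1$ is braided, and it is fully faithful by the computation in Step 1. Its image is transparent in degree $e$, because this holds in $\mathcal M$. So $\mathcal C\odot\mathcal D\in\mathcal T(G,\mathcal E)$.

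In the braided case, $\varphi\boxtimes\varphi^{-1}$ has double braiding $\varphi(gh^{-1})$ with $\mathcal C_g\boxtimes\mathcal D_h$. Hence $\mathcal M$ is the centralizer $\nabla'$. In particular $\theta=\mathrm{id}$, so the action stays trivial and $c$ is a braiding. The grading is the one induced by $\mathcal E$, since $\varphi\boxtimes\mathbf 1$ has double braiding $\varphi(g)$ with $\mathcal M_g$.

Finally, let $N$ be a transparent $A$-module in $\mathcal C\odot\mathcal D$. Under $N\otimes_AAV\cong NV$, its double braiding with a free module $AV$ is its double braiding with $V$ in $\mathcal M$. So its underlying object lies in $\nabla''$. In a non-degenerate braided fusion category, every fusion subcategory equals its double centralizer [13, §3], so $\nabla''=\nabla$. Free modules on objects of $\nabla$ are sums of copies of $A$, and $N$ is a quotient of such a module. Thus $N$ is a sum of copies of the unit, and $\mathcal C\odot\mathcal D$ is non-degenerate. ∎
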